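\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]

\def\A{\mathcal A}
\def\E{\mathbb E}
\def\F{\mathcal F}
\def\J{\mathcal J}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\T{\mathcal T}
\def\ud{\mathrm{d}}

\title{Playing with ghosts by naming a price}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of De Angelis and Ekstr\"om on Nash equilibria in a Dynkin game with uncertain competition. A pathwise inequality shows that every mixed equilibrium of a one-shot pricing game on an interval yields an equilibrium of the stopping game. An elementary solution of the pricing game then returns the original strategies and payoffs, under the original assumptions.
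\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}
Two players watch a Markov process $X$, the first to stop collects $g(X)$, and neither knows whether the other exists. This game was introduced by De Angelis and Ekstr\"om in \cite{DE}. Their main result is a Nash equilibrium in randomised stopping times, expressed through the value $V$ of the single-player problem. Their proof computes the payoffs against a randomised strategy, constructs a belief process reflected at a boundary, studies the jumps of the resulting strategies, and verifies optimality for each player in turn.

Ekstr\"om and Wang \cite{EW} later allowed for asymmetric payoffs and for consolation to the loser. They use a general verification theorem, again formulated in terms of beliefs, and recover the equilibrium in a variant of the game where all ties go to one player. We know of no other proof.

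On the static side, price competition against a rival who may be absent is a classical topic, and its mixed equilibria are well known: see \cite{Va}, \cite{JR} and, for the asymmetric case, \cite{Na}. A bound on the admissible bids is known to produce an atom at the bound and a gap next to it; see \cite{CG} for all-pay auctions. The kinship between preemption and auctions is also familiar. For threshold strategies in one-dimensional investment models one may consult \cite{LP} and \cite{AFO}.

\subsection*{Our contribution}
We show that the theorem of \cite{DE} follows from such a static equilibrium. Think of a player as asking for a fraction $a$ of the single-player value, which she does by stopping when $g(X)/V(X)$ first reaches $a$. The lower ask is always met first, and it is worth exactly $aV(x)$ to the winner. Moreover, along each path, stopping at an arbitrary time is no better than receiving the record value of $g/V$ so far with the priority of that ask. Hence \emph{any} equilibrium in asks is an equilibrium among all randomised stopping times (Proposition~\ref{prop:main}).

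This one argument serves both players and all initial states, and it never looks at the form of the equilibrium. Beliefs, reflection, the jump analysis and the separate verifications are no longer needed. What is left is to evaluate a function of one real variable. We use no result of \cite{DE}, and from optimal stopping theory we take only the two textbook facts that are used there as well.

The equilibrium itself is due to \cite{DE}, where it is also observed, after the proof, to consist of entry times to randomised sets. The first-passage times of $g/V$ are the approximately optimal times of Maingueneau \cite{Ma}, and the static equilibrium is of the classical type recalled above. What we add is the reduction of one game to the other.

Section~\ref{sec:setup} describes the game and Section~\ref{sec:red} contains the reduction. In Section~\ref{sec:NE} we deduce Theorems 5.1 and 5.2 of \cite{DE} (numbered as in the arXiv version of May 2019). Section~\ref{sec:ex} gives an illustration.

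\section{Set-up}\label{sec:setup}

Let $X$ be a continuous strong Markov process in $\R^d$ which, from any starting point, reaches any non-empty open set with positive probability. Let $\F^X$ be its right-continuous augmented filtration and $\T$ the set of $\F^X$-stopping times. We fix the starting point $x$, a discount rate $r\ge0$ and a continuous function $g:\R^d\to[0,\infty)$ that is not identically zero. Throughout, $i\in\{1,2\}$ and $j=3-i$.

Player $i$ has a randomisation device $U_i$, uniform on $(0,1)$. Her opponent is active if $\theta_i=1$, where $\theta_i$ is a Bernoulli variable with mean $p_i\in(0,1]$. We take $X,U_1,U_2,\theta_1,\theta_2$ to be independent, and we label the players so that $p_1\le p_2$.

\begin{definition}{\bf (Strategies.)}
Let $\A$ be the class of $\F^X$-adapted, right-continuous, non-decreasing processes with values in $[0,1]$. For Player $i$, the randomised stopping time generated by $\Gamma\in\A$ is $\inf\{t\ge0:\Gamma_t>U_i\}$. The set of such times is denoted by $\T^R_i$.
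\end{definition}

On stopping, a player receives $g(X)$ if she is first or if her opponent is not active. She receives half of it in a tie with an active opponent, and nothing otherwise. Averaging over $\theta_i$, her expected payoff from $\gamma_i\in\T^R_i$ against $\gamma_j\in\T^R_j$ is
\[
\J_i(\gamma_i,\gamma_j):=\E_x\big[e^{-r\gamma_i}g(X_{\gamma_i})\,w_i(\gamma_i,\gamma_j)\big],
\qquad
w_i(s,t):=\begin{cases}1,&s<t,\\ 1-p_i/2,&s=t,\\ 1-p_i,&s>t.\end{cases}
\]
Here and below, an expression evaluated at an infinite stopping time contributes zero. Note that we list a player's own strategy first.

\begin{definition}{\bf (Nash equilibrium.)}
A pair $(\gamma_1,\gamma_2)\in\T^R_1\times\T^R_2$ is a Nash equilibrium if $\J_i(\zeta,\gamma_j)\le\J_i(\gamma_i,\gamma_j)$ for all $\zeta\in\T^R_i$ and $i=1,2$.
\end{definition}

For the single-player problem we write
\[
V(y):=\sup_{\tau\in\T}\E_y\big[e^{-r\tau}g(X_\tau)\big],\qquad
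\tau^*_V:=\inf\{t\ge0:V(X_t)=g(X_t)\},
\]
and $Y_t:=e^{-rt}V(X_t)$, $Y_\infty:=0$. Clearly $V\ge g$. Also $V>0$, because $X$ can reach the open set $\{g>\varepsilon\}$ for small $\varepsilon>0$. Our standing assumption is the one in \cite{DE}.

\begin{assumption}\label{ass}
The function $V$ is continuous, $\E_y[\sup_{t\ge0}e^{-rt}g(X_t)]<\infty$ for all $y\in\R^d$, and $Y_t\to0$ as $t\to\infty$, a.s.\ on $\{\tau^*_V=\infty\}$.
\end{assumption}

Under Assumption~\ref{ass} it is classical that \emph{$Y$ is a supermartingale} and that \emph{$\tau^*_V$ is optimal}, so that $\E_x[Y_{\tau^*_V}]=V(x)$; see \cite[Ch.~3]{Sh} or \cite[App.~D]{KS}. Optional sampling then gives
\begin{equation}\label{eq:OS}
\E_x[Y_\zeta]\le V(x),\qquad\text{with equality if }\zeta\le\tau^*_V,
\end{equation}
for $\zeta\in\T$. Conditioning on $U_i$ extends \eqref{eq:OS} to $\zeta\in\T^R_i$.

\section{Reduction to a pricing game}\label{sec:red}

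Set
\[
\rho_t:=\frac{g(X_t)}{V(X_t)},\qquad M_t:=\max_{0\le s\le t}\rho_s,\qquad \ell:=\frac{g(x)}{V(x)}.
\]
The processes $\rho$ and $M$ are continuous and start from $\ell$, and $M$ takes values in $[\ell,1]$.

In the \emph{pricing game}, each player names an ask $a_i\in[\ell,1]$, and Player $i$ receives $a_i\,w_i(a_i,a_j)$. A mixed strategy is the distribution function $F_i$ of a probability measure on $[\ell,1]$; in particular $F_i(\ell-)=0$. Against $F_j$, the ask $a$ earns
\begin{equation}\label{eq:phi}
\varphi_i(a):=a\int w_i(a,a')\,F_j(\ud a')=a\Big(1-p_i\,\frac{F_j(a-)+F_j(a)}{2}\Big).
\end{equation}
The pair $(F_1,F_2)$ is an \emph{equilibrium with payoffs $v_1,v_2$} if, for $i=1,2$, we have $\varphi_i\le v_i$ on $[\ell,1]$, with equality $F_i$-almost everywhere.

\begin{proposition}\label{prop:main}
Let $(F_1,F_2)$ be an equilibrium of the pricing game with payoffs $v_1,v_2$. Then the processes $F_i(M_t)$, $i=1,2$, belong to $\A$ and generate a Nash equilibrium $(\gamma_1,\gamma_2)$ of the stopping game, with payoffs $v_iV(x)$.
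\end{proposition}

\begin{proof}
We have $F_i(M)\in\A$ because $M$ is adapted, continuous and non-decreasing. Define
\[
T_a:=\inf\{t\ge0:\rho_t\ge a\},\quad a\in[\ell,1],\qquad\text{and}\qquad
\xi_i:=\min\{a:F_i(a)\ge U_i\}.
\]
Then $\xi_i$ has law $F_i$, and $T_{\xi_i}=\inf\{t\ge 0:F_i(M_t)\ge U_i\}$. This time can differ from $\gamma_i$ only if $F_i(M_t)=U_i$ for some rational $t$, which is a null event. Thus $\gamma_i=T_{\xi_i}$ a.s.

We claim that, for all $t\in[0,\infty)$ and $a'\in[\ell,1]$,
\begin{equation}\label{eq:key}
\rho_t\,w_i(t,T_{a'})\le M_t\,w_i(M_t,a'),\qquad\text{with equality if $t=T_a$ for some $a\in[\ell,1]$.}
\end{equation}
Indeed, if $T_a<\infty$, then $\rho_{T_a}=M_{T_a}=a$ by continuity. So $T_a$ and $T_{a'}$ are ordered exactly as $a$ and $a'$, ties included, and both sides of \eqref{eq:key} equal $a\,w_i(a,a')$ at $t=T_a$. For general $t$, take $a=M_t$. Then $T_a\le t$ and $\rho_t\le a$, and $w_i$ is non-increasing in its first argument. Hence the left-hand side is at most $a\,w_i(T_a,T_{a'})=a\,w_i(a,a')$, as claimed.

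Now let $\zeta\in\T^R_i$. Apply \eqref{eq:key} and integrate out $\xi_j$, which is independent of $(X,\zeta)$. Together with \eqref{eq:OS}, this gives
\[
\J_i(\zeta,\gamma_j)=\E_x\big[Y_\zeta\,\rho_\zeta\,w_i(\zeta,T_{\xi_j})\big]
\le\E_x\big[Y_\zeta\,\varphi_i(M_\zeta)\big]\le v_i\,\E_x[Y_\zeta]\le v_iV(x).
\]
For $\zeta=T_{\xi_i}$ all three inequalities are equalities: the first by \eqref{eq:key}, the second because $M_\zeta=\xi_i$ on $\{\zeta<\infty\}$ and $\varphi_i(\xi_i)=v_i$ a.s., and the third because $\zeta\le T_1=\tau^*_V$.
\end{proof}

\section{Construction of Nash equilibria}\label{sec:NE}

\subsection{Equilibrium with randomisation}
Suppose that
\begin{equation}\label{eq:cond}
(1-p_1/2)\,g(x)<(1-p_1)V(x),
\end{equation}
which forces $p_1<1$. In the notation of \cite{DE}, this says that $(p_1,x)\in\overline{\mathcal C}\cup\mathcal C'$. The strategies proposed there are built from
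\[
\Gamma^*_0:=\frac2{p_1}\Big(1-\frac{(1-p_1)V(x)}{g(x)}\Big)^+,\qquad
q_1:=\frac{p_1(1-\Gamma^*_0)}{1-p_1\Gamma^*_0},\qquad
Z_t:=q_1\wedge\inf_{0\le s\le t}(1-\rho_s),
\]
with $\Gamma^*_0:=0$ if $g(x)=0$. They are generated by
\[
\Gamma^{2,*}_t:=\Gamma^*_0+(1-\Gamma^*_0)\frac{q_1-Z_t}{q_1(1-Z_t)},\qquad
\Gamma^{1,*}_t:=\frac{p_1}{p_2}\Gamma^{2,*}_t1_{\{t<\tau^*_V\}}+1_{\{t\ge\tau^*_V\}}.
\]

\begin{theorem}[{\cite[Theorem 5.1]{DE}}]\label{thm:1}
If \eqref{eq:cond} holds, then $\Gamma^{1,*}$ and $\Gamma^{2,*}$ belong to $\A$ and generate a Nash equilibrium in which both players have payoff $(1-p_1)V(x)$.
\end{theorem}

\begin{proof}
Put $k:=1-p_1$, $\alpha:=p_1\Gamma^*_0=2(1-k/\ell)^+$ and $m:=k/(1-\alpha)=1-q_1$. Then $\ell(1-\alpha/2)=\ell\wedge k$, and \eqref{eq:cond} gives $\alpha<p_1$. Hence $\ell\le m<1$, and
\[
H(a):=1-\frac{k}{a\vee m}
\]
is continuous and non-decreasing on $[\ell,1]$, with $H(\ell)=\alpha$ and $H(1)=p_1$. Since $p_1\le p_2$, we may define mixed strategies by
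\[
F_i:=H/p_j\ \text{ on }[\ell,1),\qquad F_i(1):=1.
\]

\emph{Step 1.} (The pricing game.) For both players, \eqref{eq:phi} reads
\[
\varphi_i(\ell)=\ell\wedge k,\qquad
\varphi_i(a)=\frac{ka}{a\vee m}\quad(\ell<a<1),\qquad
\varphi_i(1)=1-\frac{p_1+p_i}2.
\]
Thus $\varphi_i\le k$. The inequality can be strict only in three places, and none of them carries $F_i$-mass: at $\ell$ when $\ell<k$, in which case $\alpha=0$; on $(\ell,m)$, where $F_i$ is constant; and at $1$ when $i=2$, where $F_2$ is continuous. So $(F_1,F_2)$ is an equilibrium with payoffs $v_1=v_2=k$.

\emph{Step 2.} (Matching the formulae.) We have $1-Z_t=M_t\vee m$ and $p_1(1-\Gamma^*_0)(1-q_1)=kq_1$. Therefore
\[
p_1(1-\Gamma^{2,*}_t)=p_1(1-\Gamma^*_0)\frac{(1-q_1)Z_t}{q_1(1-Z_t)}=\frac{kZ_t}{1-Z_t}=p_1-H(M_t),
\]
that is, $\Gamma^{2,*}_t=F_2(M_t)$. Since $M_t=1$ exactly when $t\ge\tau^*_V$, also $\Gamma^{1,*}_t=F_1(M_t)$. Proposition~\ref{prop:main} completes the proof.
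\end{proof}

\subsection{Equilibrium with immediate stopping}
The remaining initial states need only a different input to Proposition~\ref{prop:main}.

\begin{theorem}[{\cite[Theorem 5.2]{DE}}]\label{thm:2}
If \eqref{eq:cond} fails, then $(0,0)$ is a Nash equilibrium in which Player $i$ has payoff $(1-p_i/2)g(x)$.
\end{theorem}

\begin{proof}
The inequality $1-p\le(1-p/2)\ell$ holds for $p=p_1$, and hence for $p=p_2\ge p_1$. Let both players ask $\ell$, so that $F_i(M)\equiv1$. For $a>\ell$ we have
\[
\varphi_i(a)=(1-p_i)a\le(1-p_i/2)\ell=\varphi_i(\ell),
\]
so Proposition~\ref{prop:main} applies with $v_i=(1-p_i/2)\ell$.
\end{proof}

\subsection{Comments on the proof}
Nothing below is needed for the theorems.

\subsubsection*{The initial jump}
When $g(x)>(1-p_1)V(x)$ in Theorem~\ref{thm:1}, the belief process of \cite{DE} jumps past its reflecting boundary, and the authors suggest that the splitting of ties may be responsible. The pricing game confirms this. The opponent's atom at $\ell$ removes $\alpha/2$ from the expected share of a player who matches it, but $\alpha$ from that of a player who asks for more. Indifference requires $\ell(1-\alpha/2)=m(1-\alpha)$, so $m>\ell$. The overshoot is the gap $(\ell,m)$, just as in \cite{CG}.

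\subsubsection*{More players}
The proof of \eqref{eq:key} uses only that a player's share is non-increasing in her own stopping time and is determined by how that time compares with each rival's. Proposition~\ref{prop:main} therefore holds, with the same proof, for $n$ players. For example, let each rival be active independently with probability $p\in(0,1)$, and suppose that $\ell\le k:=(1-p)^{n-1}$. Against the atomless distribution $F$ of \cite{JR}, given by $(1-pF(a))^{n-1}=k/(a\vee k)$, the ask $a$ earns $a\wedge k$. Since $F$ is carried by $[k,1]$, the process $F(M)$ generates a symmetric Nash equilibrium with payoff $(1-p)^{n-1}V(x)$.

\section{Real options with unknown competition}\label{sec:ex}

Let $g(y)=(y-K)^+$ with $K>0$, and let $X$ be a geometric Brownian motion with drift $\mu<r$ (the set-up above applies to $\log X$). As recalled in \cite[Section 6]{DE}, there is $\eta>1$ such that $V(y)=(B-K)(y/B)^\eta$ for $y\le B:=\eta K/(\eta-1)$, while $V=g$ above $B$. The ratio $g/V$ increases strictly from $0$ to $1$ on $[K,B]$. Writing $\beta$ for its inverse, to ask $a>\ell$ is to invest when $X$ first reaches $\beta(a)$.

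If $p_1=p_2=p<1$ and $g(x)\le(1-p)V(x)$, then $\alpha=0$ and $\xi_i=(1-p)/(1-pU_i)$. Thus Player $i$ invests at the random threshold
\[
\beta\Big(\frac{1-p}{1-pU_i}\Big),
\]
in agreement with \cite{DE}. For $K=1$ and $\eta=2$ one finds $\beta(a)=2/(1+\sqrt{1-a})$.

\end{document}
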